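\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\w}{\mathsf{w}}
\newcommand{\f}{\mathbf{f}}

\title{The Pillowcase Limit Shape and Hadamard's Inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
R\'ios-Zertuche showed that the pillowcase distribution of Eskin and Okounkov has the same limit shape as the uniform distribution on Young diagrams. We give a short proof based on Hadamard's inequality for determinants. It applies to diagrams of fixed size, in the supremum norm, and gives an explicit bound on the probability of a deviation. His concentration result for the 2-quotient follows from the same argument.
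\end{abstract}

\section{Introduction}
\label{sec:intro}

A quadratic differential with at most simple poles turns a compact Riemann surface into a flat surface with conical points. The basic example is the \emph{pillowcase}, the quotient of a flat torus by $z\mapsto -z$. Its branched coverings play the role of lattice points in the strata of the moduli space of quadratic differentials, and Eskin and Okounkov \cite{pillow} obtained a method for computing the volumes of the strata by counting them. Character theory turns the count into an average over Young diagrams, and the volumes are governed by the large diagrams. This leads one to ask what a large diagram typically looks like.

Throughout, $n$ is a positive even integer. Let $\mathcal C$ be the class of fixed-point-free involutions in the symmetric group $S(n)$. For a partition $\lambda$ of $n$, let $\chi^\lambda$ and $\dim\lambda$ be the character and the dimension of the corresponding irreducible representation. The sum of the elements of $\mathcal C$ acts in it as the scalar
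\[
\f(\lambda)=|\mathcal C|\,\frac{\chi^\lambda(2,\dots,2)}{\dim\lambda},
\qquad\text{where}\quad |\mathcal C|=\frac{n!}{2^{n/2}(n/2)!}.
\]

\begin{definition}[Pillowcase distribution \cite{pillow}]
For $|\lambda|=n$, put
\[
\w(\lambda)=\left(\frac{\dim\lambda}{n!}\right)^2\f(\lambda)^4,
\qquad Z_n=\sum_{|\lambda|=n}\w(\lambda),
\qquad \Prob_n(\lambda)=\frac{\w(\lambda)}{Z_n}.
\]
Expectation with respect to $\Prob_n$ is written $\langle\cdot\rangle_n$. We also set $\w(\emptyset)=1$.
\end{definition}

We describe partitions by sets of half-integers. Let $\Z'=\Z+\frac12$, and for a partition $\mu$ let
\[
M(\mu)=\{\mu_i-i+\tfrac12: i\geq1\},\qquad
X(\mu)=M(\mu)\,\triangle\,\{x\in\Z':x<0\},
\]
where $\triangle$ is the symmetric difference. The finite set $X(\mu)$ consists of the \emph{modified Frobenius coordinates} $\mu_i-i+\frac12$ and $-(\mu_i'-i+\frac12)$, where $\mu'$ is the conjugate partition and $(i,i)$ runs over the diagonal cells of $\mu$. Cutting the diagram into the hooks of these cells gives
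\begin{equation}\label{eq:size}
\sum_{x\in X(\mu)}|x|=|\mu|.
\end{equation}
For example, the partition $(4,2)$ has $X=\{\frac72,\frac12,-\frac12,-\frac32\}$.

Our argument rests on two estimates, proved in Sections \ref{sec:minors} and \ref{sec:normalization} respectively.

\begin{proposition}\label{prop:upper}
For any nonnegative numbers $t_x$, $x\in\Z'$,
\[
\sum_{|\lambda|=n}\w(\lambda)\prod_{x\in X(\lambda)}t_x\;\leq\;9n\prod_{x\in\Z'}\sqrt{1+t_x^2}.
\]
\end{proposition}

\begin{proposition}\label{prop:lower}
Let $p(m)$ be the number of partitions of $m$. Then $Z_n\geq p(\lfloor n/4\rfloor)/n$. In particular, $e^{\pi\sqrt{n/6}}/Z_n=O(n^2)$.
\end{proposition}

The first bound factors over the sites $x$, as it would if they were occupied independently. The second shows that, for the relevant $t_x$, only a power of $n$ is lost. A Chernoff bound then locates the boundary of the diagram.

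\begin{definition}[Contour]
Draw row $i$ of $\mu$ as the rectangle $[0,\mu_i]\times[i-1,i]$ in the $(x,y)$-plane. The rim of the diagram, continued along the two axes, is the curve $x+y=\omega_\mu(x-y)$ for a 1-Lipschitz function $\omega_\mu$. The \emph{rescaled contour} is
\[
L_\mu(s)=\frac{\omega_\mu\big(s\sqrt{2|\mu|}\big)}{\sqrt{2|\mu|}},
\]
so that $\int_\R(L_\mu(s)-|s|)\,ds=1$. For the empty partition we put $L_\emptyset(s)=|s|$.
\end{definition}

The limit shape of the uniform distribution \cite{vershik} is the curve $e^{-\pi x/\sqrt6}+e^{-\pi y/\sqrt6}=1$. Turned by $45^\circ$, it is the graph of
\[
\Omega(s)=|s|+\frac{2\sqrt3}{\pi}\log\left(1+e^{-\pi|s|/\sqrt3}\right),
\]
which also satisfies $\int_\R(\Omega(s)-|s|)\,ds=1$. The main result, proved in Section \ref{sec:limitshape}, is the limit shape theorem of R\'ios-Zertuche \cite{rz} in the following quantitative form.

\begin{proposition}[Limit shape]\label{prop:limitshape}
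There is an absolute constant $C$ such that, for all even $n\geq2$ and all $0<\varepsilon\leq1$,
\[
\Prob_n\big(\|L_\lambda-\Omega\|_\infty>\varepsilon\big)\leq Cn^4e^{-\varepsilon^2\sqrt n/64}.
\]
Thus $\Omega$ is the limit shape of the pillowcase distribution.
\end{proposition}

\begin{corollary}\label{coro:coupled}
For $0<q<1$, choose a partition $\lambda$ of arbitrary even size with probability proportional to $q^{|\lambda|/2}\w(\lambda)$. As $q\to1$, we have $(1-q)^2|\lambda|\to\pi^2/6$ and $\|L_\lambda-\Omega\|_\infty\to0$ in probability.
\end{corollary}

The proof in \cite[Section 4]{rz}, which also appears in \cite{thesis}, is carried out in the setting of Corollary \ref{coro:coupled}. It starts from the theta function formula for the multipoint functions, derived in \cite{pillow} with vertex operators on the infinite wedge space. It then extracts asymptotics by modular transformations and contour integration, and identifies the shape by comparing moments with those of the uniform distribution. We know of no other earlier proof; Engel's extension of the weights to other orbifolds \cite{engel} is directed at quasimodularity and volumes. The proof below needs none of these steps, and it does not assume the limit shape theorem for the uniform distribution. Besides textbook algebra, it uses two classical character formulas, Wallis's product, and the Hardy--Ramanujan asymptotics of $p(m)$.

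A partition $\lambda$ is \emph{balanced} if its diagram can be tiled by dominoes. Equivalently,
\begin{equation}\label{eq:quotient}
M(\lambda)=\big(2M(\alpha)-\tfrac12\big)\sqcup\big(2M(\beta)+\tfrac12\big)
\end{equation}
for a pair of partitions $(\alpha,\beta)$, called the \emph{2-quotient} of $\lambda$. In this case $|\alpha|+|\beta|=|\lambda|/2$. For example, $(4,2)$ is balanced, with $\alpha=(1)$ and $\beta=(2)$. Only balanced partitions have nonzero weight.

The other probabilistic theorem of \cite{rz} says that $\alpha$ and $\beta$ are typically close in the sense of the Sobolev form
\[
\|f\|^2=\int_{\R^2}\left(\frac{f(s)-f(t)}{s-t}\right)^2ds\,dt.
\]
It is treated there separately, with the hook integrals of Vershik and Kerov \cite{vershikkerov}. In Section \ref{sec:quotient} we obtain it from the same Chernoff bound.

\begin{proposition}\label{prop:quotient}
For every $\varepsilon>0$ there is $K>0$ such that
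\[
\Prob_n\Big(\max\big\{\|L_\alpha-\Omega\|_\infty,\ \|L_\beta-\Omega\|_\infty,\ \|L_\alpha-L_\beta\|\big\}>\varepsilon\Big)=O\big(e^{-K\sqrt n}\big).
\]
\end{proposition}

\begin{remark}
The Cauchy determinant formula \eqref{eq:cauchy} and the generating function \eqref{eq:generating} are due to Eskin and Okounkov \cite[Sections 3.1 and 1.2]{pillow}; we include direct derivations. Summing squared Cauchy determinants into a single determinant is a device used by Gaudin \cite{gaudin} for the two-component Coulomb gas. For the uniform distribution, a description by independent sites can be found in \cite[Corollary 2.6]{borodin}. The step we add is the use of Hadamard's inequality to estimate the determinant instead of evaluating it. The algebraic results of \cite{rz} on characters of near-involutions are independent of the limit shape and are not discussed here.
\end{remark}

\section{Bound in terms of minors}
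\label{sec:minors}

To prove Proposition \ref{prop:upper}, we compare $\w(\lambda)$ with a principal minor of a matrix that does not depend on $\lambda$.

Write $d(\mu)=\dim\mu/|\mu|!$ and $\Delta(z)=\prod_{i<j}(z_i-z_j)$. We use two classical formulas; see \cite{fominlulov,macdonald}. First, if $\mu$ has at most $N$ parts and $z_i=\mu_i-i+N$ for $1\leq i\leq N$, then
\begin{equation}\label{eq:dimension}
d(\mu)=\frac{\Delta(z)}{\prod_iz_i!}.
\end{equation}
Second, $\chi^\lambda(2,\dots,2)=0$ unless $\lambda$ is balanced, and for balanced $\lambda$ of size $n$,
\begin{equation}\label{eq:character}
|\chi^\lambda(2,\dots,2)|=(n/2)!\,d(\alpha)\,d(\beta).
\end{equation}

We also need the decreasing sequence $c_m=4^{-m}\binom{2m}{m}$ of Taylor coefficients of $(1-q)^{-1/2}$. The numbers $mc_m^2$ increase, since consecutive ones have ratio $(2m+1)^2/(4m(m+1))$, and they tend to $1/\pi$ by Wallis's product. Hence
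\begin{equation}\label{eq:wallis}
\frac14\leq mc_m^2\leq\frac1\pi\qquad(m\geq1).
\end{equation}

\begin{definition}[Discrete Hilbert transform]
Let $I=\Z'\cap(-2n,2n)$, and let $S$ be the skew-symmetric matrix indexed by $I$ with entries
\[
S_{xy}=\begin{cases}\dfrac{2}{\pi(x-y)}&\text{if $x-y$ is odd,}\\[2mm]0&\text{if $x-y$ is even.}\end{cases}
\]
For $Y\subseteq I$, let $S_Y$ be the principal submatrix with rows and columns in $Y$.
\end{definition}

\begin{lemma}\label{lem:minor}
If $\lambda$ is a balanced partition of $n$ and $Y=M(\lambda)\cap I$, then $\w(\lambda)\leq 9n\det S_Y$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:minor}]
Put $l_i=\lambda_i-i+2n$ for $i\leq 2n$, so that $Y=\{l_i-2n+\frac12\}$ and $\sum_il_i=2n^2$. Put $a_i=\alpha_i-i+n$ and $b_i=\beta_i-i+n$ for $i\leq n$. By \eqref{eq:quotient}, the $l_i$ are the numbers $2a_i$ together with the numbers $2b_i+1$. Therefore
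\[
\Delta(l)=2^{n(2n-1)}\Delta(a)\Delta(b)\prod_{i,j}\left|a_i-b_j-\tfrac12\right|.
\]
From \eqref{eq:character} and then \eqref{eq:dimension},
\[
\sqrt{\w(\lambda)}=\frac{d(\alpha)^2d(\beta)^2}{2^n\,d(\lambda)}
=2^{-2n^2}\prod_{i=1}^n\frac{(2a_i)!\,(2b_i+1)!}{a_i!^2\,b_i!^2}\cdot
\frac{\Delta(a)\Delta(b)}{\prod_{i,j}|a_i-b_j-\frac12|}.
\]
The last quotient is the absolute value of a Cauchy determinant. Giving a factor $2^{-l_i}$ to each $l_i!$ in the numerator, we arrive at
\begin{equation}\label{eq:cauchy}
\w(\lambda)=(\det H)^2\,\prod_{i=1}^n\pi c_{a_i}^2\,\prod_{i=1}^n\pi(b_i+1)^2c_{b_i+1}^2,
\qquad H_{ij}=\frac1{\pi(a_i-b_j-\frac12)}.
\end{equation}
If the elements of $Y$ coming from $\alpha$ are listed first, then $S_Y=\left(\begin{smallmatrix}0&H\\-H^T&0\end{smallmatrix}\right)$. So $(\det H)^2=\det S_Y$.

It remains to bound the two products, using \eqref{eq:wallis}. Since $a_i\geq n-i$, the first is at most
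\[
\prod_{m=0}^{n-1}\pi c_m^2\leq\frac{\pi}{(n-1)!}.
\]
Since $|\beta|\leq n/2$, and in particular $\beta_i=0$ for $i>n/2$, the second is at most
\[
\prod_{i=1}^n(b_i+1)=n!\prod_{i\leq n/2}\left(1+\frac{\beta_i}{n-i+1}\right)\leq n!\,e^{2|\beta|/n}\leq e\,n!.
\]
The lemma follows because $\pi e<9$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:upper}]
Define diagonal matrices $U$ and $V$ indexed by $I$ by
\[
(U_{xx},V_{xx})=\begin{cases}(t_x,1)&\text{if $x>0$,}\\(1,t_x)&\text{if $x<0$.}\end{cases}
\]
Let $I_-$ be the negative half of $I$. Linearity of the determinant in each row gives
\[
\det(V+US)=\sum_{Y\subseteq I}\det S_Y\prod_{x\in Y}U_{xx}\prod_{x\in I\setminus Y}V_{xx}
=\sum_{Y\subseteq I}\det S_Y\prod_{x\in Y\triangle I_-}t_x.
\]
Every term is nonnegative, because $S_Y$ is real and skew-symmetric. For $|\lambda|=n$ we have $X(\lambda)\subseteq I$ by \eqref{eq:size}, so the set $Y=M(\lambda)\cap I$ satisfies $Y\triangle I_-=X(\lambda)$ and determines $\lambda$. By Lemma \ref{lem:minor}, the sum in the proposition is thus at most $9n\det(V+US)$.

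The diagonal of $S$ is zero, and
\[
\sum_{y\in I}S_{xy}^2\leq\frac{4}{\pi^2}\sum_{k\in2\Z+1}\frac1{k^2}=1.
\]
So row $x$ of $V+US$ has Euclidean length at most $\sqrt{V_{xx}^2+U_{xx}^2}=\sqrt{1+t_x^2}$. By Hadamard's inequality, the determinant is at most the product of these lengths.
\end{proof}

\section{The normalization constant}
\label{sec:normalization}

We now write $Z_n$ as a sum of positive terms, and prove Proposition \ref{prop:lower} by keeping some of them.

\begin{lemma}[Eskin--Okounkov \cite{pillow}]\label{lem:Z}
We have $Z_n=\sum\prod_{k\geq1}c_{m_k}$, where the sum runs over the sequences of nonnegative integers $(m_1,m_2,\dots)$ with $\sum_kkm_k=n/2$. Equivalently,
\begin{equation}\label{eq:generating}
1+\sum_{n=2,4,\dots}Z_nq^{n/2}=\prod_{k\geq1}(1-q^k)^{-1/2}.
\end{equation}
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:Z}]
For $g\in S(n)$, let $r(g)$ be the number of pairs $(s_1,s_2)\in\mathcal C^2$ with $s_1s_2=g$. The trace of $(\sum_{s\in\mathcal C}s)^4$ in the regular representation is $\sum_\lambda(\dim\lambda)^2\f(\lambda)^4=n!^2Z_n$. It is also $n!$ times the number of solutions of $s_1s_2=s_4s_3$ in $\mathcal C$. Hence $Z_n=\frac1{n!}\sum_gr(g)^2$.

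Regard $s_1$ and $s_2$ as perfect matchings. Their union consists of alternating cycles, say $m_k$ of length $2k$ for each $k$. There are $(2k-1)!$ alternating cycles on $2k$ given points, so the number of pairs of this type is
\[
A=\frac{n!}{\prod_k(2k)^{m_k}m_k!}.
\]
An alternating cycle of length $2k$ yields two $k$-cycles of $s_1s_2$. These pairs are therefore exactly the ones whose product has $2m_k$ cycles of length $k$ for each $k$. That conjugacy class has size
\[
B=\frac{n!}{\prod_kk^{2m_k}(2m_k)!}.
\]
On it $r$ is constant, equal to $A/B$, so it contributes $A^2/(n!\,B)=\prod_kc_{m_k}$ to $Z_n$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:lower}]
Take a partition of $\lfloor n/4\rfloor$, with $r_j$ parts equal to $j$. Consider all the sequences $(m_k)$ with nonnegative $m_3,m_4,\dots$ such that
\[
m_{2j-1}+m_{2j}=r_j\quad(j\geq2),\qquad m_2=0,\qquad m_1=\frac n2-\sum_{k\geq3}km_k.
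\]
Since $\sum_{k\geq3}km_k\leq\sum_j2jr_j\leq n/2$, we have $0\leq m_1\leq n/2$. These sequences thus occur in Lemma \ref{lem:Z}, and $c_{m_1}\geq c_{n/2}\geq1/n$ by \eqref{eq:wallis}. Squaring $(1-q)^{-1/2}$ shows that $\sum_{a+b=r}c_ac_b=1$ for every $r\geq0$, so together they contribute at least $1/n$ to $Z_n$.

A partition of $\lfloor n/4\rfloor$ is determined by $r_2,r_3,\dots$, so different partitions give disjoint families of sequences. This proves the first assertion. The second follows from the Hardy--Ramanujan formula $p(m)\sim e^{\pi\sqrt{2m/3}}/(4\sqrt3\,m)$ \cite{hardyramanujan}.
\end{proof}

\section{The limit shape}
\label{sec:limitshape}

We first estimate how many points of $X(\lambda)$ fall in a given set. Proposition \ref{prop:limitshape} will come from the case of half-lines. The implied constants in this section are absolute.

\begin{definition}[Density]
Let
\[
h=\frac{\pi}{\sqrt{6n}},\qquad\rho(u)=\frac1{1+e^{h|u|}}.
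\]
For $J\subseteq\Z'$, let $N_J=\#(X(\lambda)\cap J)$ and $R_J=\sum_{x\in J}\rho(x)$.
\end{definition}

\begin{lemma}\label{lem:chernoff}
For all $J\subseteq\Z'$ and $0<\delta\leq1$,
\[
\Prob_n\big(|N_J-R_J|>\delta\sqrt n\big)=O\big(n^3e^{-\delta^2\sqrt n/16}\big).
\]
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:chernoff}]
The functions $\log(1+e^{-hu})$ and $\rho(u)$ are convex on $[0,\infty)$, so their sums over the positive half-integers are at most their integrals. This gives
\begin{equation}\label{eq:sums}
\frac12\sum_{x\in\Z'}\log\big(1+e^{-h|x|}\big)\leq\frac{\pi^2}{12h}=\frac{hn}2,
\qquad R_J\leq\frac{2\log2}{h}\leq2\sqrt n.
\end{equation}
For $|\theta|\leq1$, apply Proposition \ref{prop:upper} with $t_x^2=\exp(-h|x|+\theta\mathbf 1_J(x))$. By \eqref{eq:size} and the definition of $\rho$,
\[
\prod_{x\in X(\lambda)}t_x=e^{-hn/2}e^{\theta N_J/2},\qquad
1+t_x^2=\big(1+e^{-h|x|}\big)\big(1+(e^\theta-1)\rho(x)\mathbf 1_J(x)\big).
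\]
With \eqref{eq:sums} and $1+z\leq e^z$, we obtain
\[
\big\langle e^{\theta N_J/2}\big\rangle_n\leq\frac{9n\,e^{hn}}{Z_n}\,e^{(e^\theta-1)R_J/2}.
\]
Since $hn=\pi\sqrt{n/6}$, the fraction is $O(n^3)$ by Proposition \ref{prop:lower}. Since $e^\theta-1\leq\theta+\theta^2$ and $R_J\leq2\sqrt n$, it follows that
\[
\big\langle e^{\theta(N_J-R_J)/2}\big\rangle_n=O\big(n^3e^{\theta^2\sqrt n}\big).
\]
Markov's inequality with $\theta=\pm\delta/4$ bounds the two tails as claimed.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:limitshape}]
For any partition $\mu$ and integer $k\geq0$,
\begin{equation}\label{eq:contour}
\omega_\mu(\pm k)=k+2\,\#\{x\in X(\mu):\pm x>k\},
\end{equation}
because the set on the right has one element for each cell $(i,j)$ of $\mu$ with $j-i=\pm k$. Its continuous counterpart is
\[
W(u)=|u|+2\int_{|u|}^\infty\rho(v)\,dv=|u|+\frac2h\log\big(1+e^{-h|u|}\big)=\sqrt{2n}\;\Omega\!\left(\frac u{\sqrt{2n}}\right).
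\]
If $J=\{x\in\Z':\pm x>k\}$, then $|R_J-\int_k^\infty\rho|\leq\rho(k)\leq\frac12$, since $\rho$ is even and decreases on $[0,\infty)$. Apply Lemma \ref{lem:chernoff} to these sets, for both signs and $0\leq k\leq n$. Outside an event of probability $O(n^4e^{-\delta^2\sqrt n/16})$, we get
\[
|\omega_\lambda(u)-W(u)|\leq2\delta\sqrt n+1\qquad\text{for all integers $u\in[-n,n]$.}
\]
Both functions are 1-Lipschitz, so they differ by at most $2\delta\sqrt n+2$ on all of $[-n,n]$. The same holds for $|u|\geq n$, where $\omega_\lambda(u)=|u|$ and $W(u)-|u|$ is positive and decreasing in $|u|$. Rescaling,
\[
\|L_\lambda-\Omega\|_\infty\leq\sqrt2\,\big(\delta+n^{-1/2}\big).
\]
Take $\delta=\varepsilon/2$. The right side is then at most $\varepsilon$, provided that $\varepsilon\sqrt n\geq5$. If $\varepsilon\sqrt n<5$, the bound in the proposition exceeds $1$ for any $C\geq1$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{coro:coupled}]
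Write $q=e^{-\gamma}$. Differentiating the logarithm of \eqref{eq:generating}, we find that the mean and the variance of $|\lambda|/2$ are
\[
\frac12\sum_{k\geq1}\frac{k}{e^{\gamma k}-1}\sim\frac{\pi^2}{12\gamma^2}
\qquad\text{and}\qquad
\frac12\sum_{k\geq1}\frac{k^2e^{\gamma k}}{(e^{\gamma k}-1)^2}=O(\gamma^{-3})
\]
as $\gamma\to0$, by comparison with integrals. Chebyshev's inequality gives the first assertion, and in particular $|\lambda|\to\infty$ in probability. Given $|\lambda|=n$, the law of $\lambda$ is $\Prob_n$, so the second assertion follows from Proposition \ref{prop:limitshape}.
\end{proof}

\section{Concentration of the 2-quotient}
\label{sec:quotient}

To prove Proposition \ref{prop:quotient}, we apply Lemma \ref{lem:chernoff} to every second site of a half-line. This controls $\alpha$ and $\beta$ on the common scale $\tau=\sqrt{n/2}$, that is, it controls the functions
\[
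\tilde L_\mu(s)=\frac{\omega_\mu(\tau s)}{\tau},\qquad\mu=\alpha,\beta.
\]
A deterministic lemma takes care of the change of scale and of norm.

\begin{lemma}\label{lem:norms}
Suppose that $\tilde L_\alpha$ and $\tilde L_\beta$ tend uniformly to $\Omega$ along a sequence of nonempty balanced partitions. Then so do $L_\alpha$ and $L_\beta$, and $\|L_\alpha-L_\beta\|\to0$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:norms}]
The two areas $\int_\R(\tilde L_\mu(s)-|s|)\,ds=4|\mu|/n$ add up to $2$, and by Fatou's lemma each has lower limit at least $1$. So both tend to $1$. We have $L_\mu(s)=\tilde L_\mu(\kappa s)/\kappa$ with $\kappa=\sqrt{4|\mu|/n}\to1$. Since $\Omega(s)-|s|$ is continuous and vanishes at infinity, $L_\mu\to\Omega$ uniformly.

Let $f=L_\alpha-L_\beta$. This function is 2-Lipschitz, and $\|f\|_\infty\to0$. Each function $L_\mu(s)-|s|$ is nonnegative, has integral $1$, and is monotone on both sides of $0$. Its value at $0$ is at most $\sqrt2$, because $\mu$ has at most $\sqrt{|\mu|}$ diagonal cells. Hence $\int|f|\leq2$, and the total variation of $f$ is at most $4\sqrt2<6$. For every $r\in\R$, therefore,
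\[
\int_\R|f(s+r)-f(s)|\,ds\leq\min(6|r|,4),\qquad
\sup_s|f(s+r)-f(s)|\leq2\min(|r|,\|f\|_\infty).
\]
It follows that
\[
\|f\|^2\leq2\int_\R\min(6|r|,4)\,\min(|r|,\|f\|_\infty)\,\frac{dr}{r^2}.
\]
Once $\|f\|_\infty\leq1$, the integrand is at most $\min(6,4/r^2)$. The integral tends to $0$ by dominated convergence.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:quotient}]
Let $(\mu,\xi)$ be either $(\alpha,-\frac12)$ or $(\beta,\frac12)$. The map $x\mapsto2x+\xi$ preserves the sign of a half-integer. By \eqref{eq:quotient}, then, $x\in X(\mu)$ if and only if $2x+\xi\in X(\lambda)$. Formula \eqref{eq:contour} becomes
\[
\omega_\mu(\pm k)=k+2N_J,\qquad J=\{2x+\xi:x\in\Z',\ \pm x>k\}.
\]
The absolute values of the points of $J$ lie one in each interval $(2j,2j+2)$ with $j\geq k$, so $|R_J-\frac12\int_{2k}^\infty\rho|\leq\frac12$. By Lemma \ref{lem:chernoff}, outside an event of probability $O(n^4e^{-\delta^2\sqrt n/16})$ we have
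\[
\left|\omega_\mu(u)-\tfrac12W(2u)\right|\leq2\delta\sqrt n+1
\]
for both choices of $\mu$ and all integers $u\in[-n,n]$. As in Section \ref{sec:limitshape}, this extends to all real $u$ with the bound $2\delta\sqrt n+2$. Since $\frac12W(2u)=\tau\,\Omega(u/\tau)$, we obtain
\[
\|\tilde L_\mu-\Omega\|_\infty\leq2\sqrt2\,\big(\delta+n^{-1/2}\big),\qquad\mu=\alpha,\beta.
\]

By Lemma \ref{lem:norms}, there is $\eta\in(0,1)$, depending only on $\varepsilon$, such that the three quantities in the proposition are at most $\varepsilon$ whenever both $\|\tilde L_\mu-\Omega\|_\infty\leq\eta$. Take $\delta=\eta/4$. The last display gives this condition for all large $n$, and the proposition holds with any positive $K<\delta^2/16$.
\end{proof}

\end{document}
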